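# The Lyapunov spectra of Hitchin representations: an exact gap formula, sharp stability, and realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Martin-Baillon proved that consecutive Lyapunov exponents of a Hitchin representation over a closed hyperbolic surface $X$ differ by at least $1$. We replace this inequality by an identity. We then show that any single gap controls the distance to the uniformizing representation, on the whole Hitchin component and with the optimal exponent, although in dimension at least $4$ no single gap is a proper function. Finally, we determine exactly which vectors are Lyapunov spectra of Hitchin representations.

## 1. Introduction

Let $G=\mathrm{PSL}_2(\mathbb R)$ and let $X=\Gamma\backslash\mathbb H^2$ be a closed oriented surface of curvature $-1$. Write $|X|$ for its area, $\operatorname{sys}X$ for its systole and $\ell_X$ for its length function. Let $m$ be the Liouville probability measure on $T^1X=\Gamma\backslash G$.

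Let $\mathrm{Hit}_d$, $d\ge2$, be the space of Hitchin representations $\Gamma\to\mathrm{PSL}_d(\mathbb R)$ up to conjugation in $\mathrm{PGL}_d(\mathbb R)$. We always lift them to $\mathrm{SL}_d(\mathbb R)$. Put $\rho_X=\tau\circ\iota$, where $\iota:\Gamma\to \mathrm{SL}_2(\mathbb R)$ lifts the inclusion and $\tau:\mathrm{SL}_2\to\mathrm{SL}_d$ is irreducible.

For $\rho\in\mathrm{Hit}_d$, let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of the flat bundle over the geodesic flow of $X$. Set
$$\Delta_k=\Delta_k(\rho)=\lambda_k-\lambda_{k+1}.$$
Time reversal gives $\lambda_i=-\lambda_{d+1-i}$, so $\Delta_k=\Delta_{d-k}$.

### Previous results

Costantini and Martin-Baillon [CMB] proved that **$\Delta_k\ge1$ for all $k$, and that all gaps equal $1$ if and only if $\rho=\rho_X$.** They identify $\Delta_k$ with a renormalized intersection in the sense of [BCLS1], and use that simple root entropies equal one [PS, PSW]. The entropy theorem has also been extended to cusped and $\Theta$-positive representations [CZZ, Ya].

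Through this identification, two refinements follow from the literature. We do not claim them as new.

* A single equality $\Delta_k=1$ forces $\rho=\rho_X$, by simple root length rigidity (see [CDPW]).
* The Hessian of $\Delta_k$ at $\rho_X$ is a pressure form. It is nondegenerate for $k=1$ [BCLS2], and Sambarino [Sa2] determined its kernel for all $k$.

To state Sambarino's criterion, decompose $\mathfrak{sl}_d=V_1\oplus\dots\oplus V_{d-1}$ into irreducible $\tau(\mathrm{SL}_2)$-modules, with $\dim V_e=2e+1$. Let $\kappa_e$ span the diagonal matrices in $V_e$, and put $\alpha_k(\kappa)=\kappa_{kk}-\kappa_{k+1,k+1}$. Call $(d,k)$ *degenerate* if $\alpha_k(\kappa_e)=0$ for some $e$. This is exactly when the Hessian has a kernel. It happens, for example, when $d=2k\geq4$, and when $k=2$ and $d=4,7,11,\dots$.

Thus a quadratic lower bound near $\rho_X$ was available for nondegenerate pairs. To our knowledge, three things were not known: the order of vanishing for degenerate pairs, whether $\Delta_k$ can approach $1$ far from $\rho_X$, and which spectra occur.

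### New results

Let $\xi=(\xi^1\subset\dots\subset\xi^{d-1})$ be the limit map of $\rho$, defined on $\mathbb P^1=\partial\mathbb H^2$. For $y\ne x$, the line $\xi^{d-k}(y)\cap\xi^{k+1}(x)$ defines a point $h_k^x(y)$ of the affine line
$$\mathbb P\big(\xi^{k+1}(x)/\xi^{k-1}(x)\big)\setminus\{\xi^k(x)/\xi^{k-1}(x)\}.$$
The map $h^x_k$ is strictly monotone (§2). For $g\in G$ define the *shear*
$$s_k(g)=\log\frac{h(g(1))-h(g(0))}{h(g(0))-h(g(-1))},\qquad h=h_k^{g(\infty)}.$$
It descends to a continuous function on $T^1X$.

**Theorem 1 (exact formula).** *For every Hitchin representation and every $k$,*
$$\lambda_k-\lambda_{k+1}=1+\int_{T^1X}\log_2\cosh(s_k/2)\,dm .$$

Let $\operatorname{dist}$ be the distance of any Riemannian metric on $\mathrm{Hit}_d$. Put $q=4$ if $(d,k)$ is degenerate, and $q=2$ otherwise.

**Theorem 2 (global stability from one gap).** *There is $c>0$, depending on $X$, $d$ and the metric, such that for all $\rho\in\mathrm{Hit}_d$,*
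$$\lambda_k-\lambda_{k+1}\ \ge\ 1+c\,\min\{1,\operatorname{dist}(\rho,\rho_X)\}^{q}.$$
*For every $(d,k)$, the exponent $q$ cannot be lowered.*

The next theorem shows when one gap controls the others, uniformly in $X$ and in the genus.

**Theorem 3 (threshold).**

*(a) There are $\varepsilon_d,C_d>0$, depending only on $d$, with the following property. If for one index $k$*
$$\Delta_k(\rho)-1\le\varepsilon_d\,\frac{\min\{1,\operatorname{sys}X\}}{|X|},\tag{1}$$
*then $\lambda_1-\lambda_d\le C_d$. Moreover, the set of $\rho\in\mathrm{Hit}_d$ satisfying (1) is compact.*

*(b) Let $t_1,\dots,t_{d-1}$ satisfy $t_k=t_{d-k}$ and*
$$t_k-1\ge\frac{d^2}{\pi}\,\frac{\operatorname{sys}X}{|X|}\quad\text{for all }k.$$
*Then some $\rho\in\mathrm{Hit}_d$ has $\Delta_k(\rho)=t_k$ for all $k$.*

For $d\ge4$, part (b) lets us fix any one gap while another tends to infinity. So no $\Delta_k$ is proper, and for a complete metric the truncation in Theorem 2 is necessary. It also follows that, for $d\geq4$ and $\operatorname{sys}X\le1$, the threshold (1) is optimal up to the value of $\varepsilon_d$.

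**Corollary 4 (all Lyapunov spectra).** *Fix $d\ge2$ and a genus at least $2$. A vector $(\lambda_1,\dots,\lambda_d)$ is the Lyapunov spectrum of a Hitchin representation over some hyperbolic surface of that genus if and only if $\lambda_i=-\lambda_{d+1-i}$ for all $i$, and the gaps $\lambda_k-\lambda_{k+1}$ are either all equal to $1$ or all greater than $1$.*

*Proof.* Necessity follows from time reversal and Theorem 2. For sufficiency, use $\rho_X$ in the first case. In the second, apply Theorem 3(b) to a surface with small enough systole. ∎

The main step in Theorems 2 and 3(a) is a compactness statement for positive curves that involves no group action (Proposition 8).

## 2. Preliminaries

Let $F_+^j=\langle e_1,\dots,e_j\rangle$ and $F_-^j=\langle e_{d-j+1},\dots,e_d\rangle$. Let $U_{>0}$ be the set of upper unitriangular matrices all of whose minors are positive, except those that vanish on every upper unitriangular matrix. We use two classical facts [Lu]:

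* Every element of $U_{>0}$ is a product of matrices $I+tE_{j,j+1}$ with $t>0$.
* $U_{>0}$ is preserved by $u\mapsto Ju^{-1}J$, where $J=\operatorname{diag}((-1)^i)$.

A *chart at* $x\in\mathbb P^1$ is an orientation-preserving Möbius coordinate in which $x=\infty$. A continuous map $\xi$ from $\mathbb P^1$ to complete flags is a *positive curve* if, for every chart, there is a basis of $\mathbb R^d$ in which
$$\xi(\infty)=F_+,\qquad \xi(y)=u(y)F_-,\qquad u(y,z):=u(y)^{-1}u(z)\in U_{>0}\ \text{ for }y<z,$$
with $u(y)$ upper unitriangular. We call such a basis *adapted*. This is the usual positivity of all cyclically ordered tuples, since one triple fixes the relative signs of the basis vectors.

We use the following known facts.

**(F1)** [La, FG] A Hitchin representation is Borel Anosov, and its equivariant limit map is a positive curve. For $\gamma\neq1$, the eigenvalues $\mu_1,\dots,\mu_d$ of $\rho(\gamma)$ are real with strictly decreasing moduli. The attracting flag of $\rho(\gamma)$ is $\xi(\gamma^+)$.

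**(F2)** [Hi], [BCLS1, Theorem 6.1] The space $\mathrm{Hit}_d$ is a real analytic manifold with tangent spaces $H^1(\Gamma,\mathfrak{sl}_d)$, locally parametrized by analytic families of representations. In such a family, the limit map depends analytically on the parameter, as an element of the space of continuous maps.

**(F3)** [Pa] If, for each $\gamma$, the function $|\mu_1/\mu_d|(\rho(\gamma))$ is bounded on a subset of $\mathrm{Hit}_d$, then this subset is relatively compact. Here we use that $\mathrm{Hit}_d$ is closed in the character variety.

**(F4)** (Guichard; see [Sa1].) The Zariski closure of a Hitchin representation has simple Lie algebra. If this Lie algebra is $\mathfrak{sl}_2$, the representation is conjugate to the composition of $\tau$ with a Fuchsian representation.

The maps $h_k^x$ and the function $s_k:G\to\mathbb R$ make sense for any positive curve. The $h_k^x$ are the familiar tangent projections (see [PSW, Th, FPV]), and $e^{s_k}$ is their Beurling–Ahlfors quasisymmetry ratio. Put $Q_j(x)=\xi^j(x)/\xi^{j-1}(x)$. Differences of values of $h^x_k$ lie in the line
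$$L_k(x)=\operatorname{Hom}(Q_{k+1}(x),Q_k(x)).$$

In an adapted basis, $\xi^{d-k}(y)\cap\xi^{k+1}(\infty)$ is spanned by $u(y)e_{k+1}$. Hence
$$h_k^\infty(y)=u(y)_{k,k+1},\qquad h_k^\infty(z)-h_k^\infty(y)=u(y,z)_{k,k+1}>0\quad(y<z).$$
For $\rho_X$ we have $u(y)=e^{yE}$, where $E=d\tau\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so $s_k=0$.

## 3. The exact formula

*Proof of Theorem 1.* Choose Euclidean norms $\|\cdot\|_g$ on $\mathbb R^d$, continuous in $g\in G$, with $\|\rho(\gamma)w\|_{\gamma g}=\|w\|_g$. They induce norms on the lines $Q_j(g\infty)$ and $L_k(g\infty)$.

Let $P<G$ be the group of maps $y\mapsto ay+b$ with $a>0$. For $p\in P$ set
$$\beta(g,p)=\log\frac{\|w\|_{gp}}{\|w\|_g}\quad(0\ne w\in L_k(g\infty)),\qquad \chi(p)=\int\beta(g,p)\,dm(g).$$
We have $\beta(g,pp')=\beta(g,p)+\beta(gp,p')$, and $m$ is right invariant. So $\chi:P\to\mathbb R$ is a homomorphism. It vanishes on translations, since these are commutators.

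The geodesic flow is right multiplication by $y\mapsto e^ty$. By the Anosov property, $\xi(g\infty)$ is the forward Oseledets flag, with the most contracted line first [CMB, §4.3]. The exponent on $Q_j$ is therefore $\lambda_{d+1-j}=-\lambda_j$, and the exponent on $L_k$ is $-\Delta_k$. Birkhoff's theorem gives
$$\chi(y\mapsto ay+b)=-\Delta_k\log a.$$

For real $y<z$ define
$$I(y,z)=\int\log\big\|h_k^{g\infty}(gz)-h_k^{g\infty}(gy)\big\|_g\,dm(g).$$
The integrand is a continuous function on $\Gamma\backslash G$. Take $p\in P$ with $p(0)=y$ and $p(1)=z$. Substituting $gp$ for $g$ in $I(0,1)$ gives $I(0,1)=I(y,z)+\chi(p)$, that is,
$$I(y,z)=I(0,1)+\Delta_k\log(z-y).$$

Let $A$ and $A'$ be the norms of the increments of $y\mapsto h_k^{g\infty}(gy)$ over $[-1,0]$ and $[0,1]$. By monotonicity, the increment over $[-1,1]$ has norm $A+A'$. Thus
$$\Delta_k\log2=I(-1,1)-\frac{I(-1,0)+I(0,1)}2=\int\log\frac{A+A'}{\sqrt{AA'}}\,dm=\int\log\big(2\cosh(s_k/2)\big)\,dm.\qquad∎$$

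*Remark.* For $k=d-1$, the proof uses only $\xi^1,\xi^{d-2},\xi^{d-1}$ and the injectivity of $h^x_{d-1}$. This injectivity is exactly $(1,1,2)$-hyperconvexity. So the same formula computes $\lambda_1-\lambda_2=\lambda_{d-1}-\lambda_d$ for all the $(1,1,2)$-hyperconvex representations considered in [CMB].

By (F2), the map $\rho\mapsto s_k\in C^0(T^1X)$ is real analytic. By Theorem 1, so is $\Delta_k$. Write $\ell_k^\rho(\gamma)=\log|\mu_k/\mu_{k+1}|(\rho(\gamma))$.

**Lemma 5.** *For $\gamma\ne1$ we have $\mu_k/\mu_{k+1}>0$ and*
$$|\ell_k^\rho(\gamma)-\ell_X(\gamma)|\le\frac{\|s_k\|_\infty}{\log 2}\,\ell_X(\gamma).$$

*Proof.* Use a chart in which $\gamma y=e^{\ell_X(\gamma)}y$. Normalize $h=h_k^\infty$ to be increasing with $h(0)=0$. Equivariance gives $h(\gamma y)=(\mu_k/\mu_{k+1})h(y)$, so the ratio is positive.

For $y>0$ we have $h(2y)/h(y)=1+e^{s}$, where $s$ is a value of $s_k$. The logarithm of this number is within $\|s_k\|_\infty$ of $\log2$. Hence the limit of $\log h(y)/\log y$ as $y\to\infty$, which equals $\ell^\rho_k(\gamma)/\ell_X(\gamma)$, is within $\|s_k\|_\infty/\log2$ of $1$. ∎

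For completeness we include the known equality case.

**Lemma 6.** *If $\Delta_k(\rho)=1$, then $\rho=\rho_X$ in $\mathrm{Hit}_d$.*

*Proof.* Theorem 1 gives $s_k=0$. By Lemma 5, $\mu_k/\mu_{k+1}=e^{\ell_X(\gamma)}$, so $e^{\ell_X(\gamma)}$ is an eigenvalue of $\operatorname{Ad}\rho(\gamma)$. Hence the polynomial
$$(a,A)\mapsto\det\big(\operatorname{Ad}(A)^2-((\operatorname{tr}a)^2-2)\operatorname{Ad}(A)+1\big)$$
vanishes on the Zariski closure $H$ of $(\iota,\rho)(\Gamma)$. It does not vanish at $(a,I)$ for hyperbolic $a$, so $H$ does not contain $\mathrm{SL}_2\times\{I\}$.

By (F4) and Goursat's lemma, the Zariski closure of $\rho(\Gamma)$ has Lie algebra $\mathfrak{sl}_2$. So $\rho$ comes from a Fuchsian representation. Its marked length spectrum is $\ell_k^\rho=\ell_X$, hence $\rho=\rho_X$. ∎

## 4. Compactness from one gap

Fix $k$ and a positive curve $\xi$. Choose nonzero vectors $\zeta(z)\in\Lambda^k\xi^k(z)$ and $\eta(y)\in\Lambda^{d-k}\xi^{d-k}(y)$. Put $K(y,z)=\zeta(z)\wedge\eta(y)\in\Lambda^d\mathbb R^d\cong\mathbb R$, which is nonzero for $y\ne z$. The cross ratio
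$$B(y,y',z,z')=\frac{K(y,z)\,K(y',z')}{K(y',z)\,K(y,z')}$$
does not depend on the choices.

Now fix a chart and an adapted basis, and write $h=h_k^\infty$. Consider two minors of $u(y,z)$, both using the last $k$ columns:

* $D(y,z)$ uses the rows $1,\dots,k$;
* $D'(y,z)$ uses the rows $1,\dots,k-1,k+1$.

Both are positive for $y<z$. Taking wedges of columns of $u$ for $\zeta$ and $\eta$, we get $K(y,z)=D(y,z)$ and $K(y,\infty)=1$. In particular
$$B(y,y',z,\infty)=D(y,z)/D(y',z).\tag{2}$$

Set $N=D/D'$. The *reflected* family $\tilde u(y)=Ju(-y)J$ also satisfies $\tilde u(y,z)\in U_{>0}$ for $y<z$. Its associated functions are
$$\tilde h(y)=-h(-y),\qquad \tilde D(y,z)=\pm D(-y,-z),\qquad\tilde N(y,z)=-N(-y,-z),\tag{3}$$
with a constant sign. So $N(y,z)$ is defined and nonzero for all real $y\ne z$.

The next lemma expresses that $D(\cdot,z)$ is a convex function of $h$, with Newton step $N$.

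**Lemma 7.**

*(a) For $y<y'<z$ we have $0<N(y,z)\le h(z)-h(y)$ and*
$$1-\frac{h(y')-h(y)}{N(y,z)}\ \le\ \frac{D(y',z)}{D(y,z)}\ \le\ \Big(1+\frac{h(y')-h(y)}{N(y',z)}\Big)^{-1}.$$
*In particular, $B\ge1$ on cyclically ordered quadruples.*

*(b) The function $y\mapsto h(y)+N(y,z)$ is nondecreasing on $(-\infty,z)$ and on $(z,\infty)$.*

*(c) The function $z\mapsto1/N(y,z)$, extended by $0$ at $z=\infty$, equals $h^y_{d-k}$ in a suitable affine coordinate on the target.*

*Proof.* Let $y<y'\le z$. We have $u(y,z)=u(y,y')u(y',z)$. Factor $u(y,y')$ into matrices $I+tE_{j,j+1}$ with $t>0$, and multiply $u(y',z)$ on the left by them one at a time.

Each step adds $t$ times row $j+1$ to row $j$. So all minors stay nonnegative and none decreases. The minor $D$ changes only when $j=k$, and then it increases by $t$ times the current value of $D'$. The parameters $t$ with $j=k$ add up to $h(y')-h(y)$. Therefore $D'(y',z)\le D'(y,z)$ and
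$$(h(y')-h(y))\,D'(y',z)\le D(y,z)-D(y',z)\le(h(y')-h(y))\,D'(y,z).\tag{4}$$
This gives (a). For the bound on $N$, take $y'=z$ and use $D(z,z)=0$. The statement about $B$ follows from (2).

For $y<y'<z$, the right inequality in (4) gives
$$N(y,z)\le \frac{D(y',z)}{D'(y,z)}+h(y')-h(y)\le N(y',z)+h(y')-h(y).$$
This is (b) on $(-\infty,z)$. The other interval follows from (3).

For (c), use the basis $f_i=u(y)e_i$. Then $\xi^{d-k+1}(y)=\langle f_k,\dots,f_d\rangle$ and $\xi^{d-k-1}(y)=\langle f_{k+2},\dots,f_d\rangle$. The space $\xi^k(z)$ is spanned by the last $k$ columns of $u(y,z)$. Recombine these columns so that their top $k\times k$ block is the identity. The last column becomes
$$f_k+\frac{D'(y,z)}{D(y,z)}f_{k+1}+\cdots,$$
and it spans $\xi^k(z)\cap\xi^{d-k+1}(y)$. For $z=\infty$, this intersection is spanned by $f_k$. ∎

**Proposition 8.** *Let $\xi_n$ be positive curves in $\mathbb R^d$ whose shears $s_k$ and $s_{d-k}$ tend to $0$ almost everywhere on $G$. Then the sequence $B_n(1,2,\infty,0)$ has a bounded subsequence.*

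*Proof.* **Step 1: the tangent projections become Möbius.** For almost every $g$, both shears tend to $0$ at all the countably many points $gp$, where $p(y)=2^ay+b$ with $a\in\mathbb Z$ and $b$ dyadic. Fix such a $g$ and let $j\in\{k,d-k\}$.

Normalize $y\mapsto h^{g\infty}_{j,n}(gy)$ affinely so that it fixes $0$ and $1$. Its increments over any two adjacent dyadic intervals of equal length have ratio tending to $1$. So it converges to the identity on dyadic numbers, and then everywhere by monotonicity.

The points $g\infty$ obtained in this way form a dense set $Z\subset\mathbb P^1$. For $x\in Z$ and $j\in\{k,d-k\}$, ratios of differences of $h^x_{j,n}$ converge to the corresponding ratios for any Möbius coordinate with pole at $x$.

**Step 2: the limit of $N_n$.** Fix $x\in Z$ and a chart at $x$. Choose adapted bases so that $h_n(y)\to y$. This is possible because unitriangular and positive diagonal changes of basis preserve adaptedness. We claim that, along a subsequence, there is $b=b(x)\in[0,1]$ with
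$$N_n(y,z)\to b\,(z-y)\qquad\text{for all }y\in Z\cap\mathbb R,\ z\in\mathbb R\setminus\{y\}.\tag{5}$$

Let $y\in Z\cap\mathbb R$ and put $b_n(y)=N_n(y,y+1)$. By Lemma 7(a), $0<b_n(y)\le1+o(1)$. The function $z\mapsto 1/(z-y)$ is a Möbius coordinate with pole at $y$ that vanishes at $\infty$. So Lemma 7(c) and Step 1, applied at $y$, give $N_n(y,z)/b_n(y)\to z-y$. Hence
$$N_n(y,z)=b_n(y)(z-y)+o(1).$$

Now take $y<y'$ in $Z\cap\mathbb R$ and a fixed $z\notin[y,y']$. Lemma 7(b) gives
$$y+b_n(y)(z-y)\le y'+b_n(y')(z-y')+o(1),$$
and so
$$z\,\big(b_n(y)-b_n(y')\big)\le2(|y|+|y'|)+o(1).$$
Here $z$ can be arbitrarily large and *of either sign*. Therefore $b_n(y)-b_n(y')\to0$. Passing to a subsequence on which $b_n(y)$ converges for one $y$ proves (5).

**Step 3: $b(x)>0$ for some $x$.** Let $r=\binom dk+1$. In the original coordinate, choose
$$x_1<\dots<x_r<0<y_1<\dots<y_r,\qquad x_j\in Z.$$
Pass to a subsequence on which (5) holds in a chart at each $x_j$. Suppose that all the $b(x_j)$ vanish.

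Let $i<i'$ and $j<j'$. In the chart at $x_{j'}$, the points $y_i,y_{i'},x_j$ have coordinates $y<y'<z$. Choose $y''\in Z\cap(y,y')$. By (2), Lemma 7(a) and (5),
$$B_n(y_i,y_{i'},x_j,x_{j'})\ge\frac{D_n(y,z)}{D_n(y'',z)}\ge1+\frac{h_n(y'')-h_n(y)}{N_n(y'',z)}\longrightarrow\infty.$$

Expand the determinant of the $r\times r$ matrix $(K_n(y_i,x_j))$ as a sum over permutations. Exchanging an inverted pair of a permutation multiplies the absolute value of its term by one of these cross ratios. Every permutation can be brought to the identity by such exchanges. So all other terms are negligible compared with the diagonal term, and the determinant is nonzero for large $n$.

But this matrix has rank at most $\dim\Lambda^k\mathbb R^d=r-1$. This contradiction shows that $b=b(x_j)>0$ for some $j$.

**Step 4: conclusion.** In the chart at this $x_j$, the original points $0,1,2,\infty$ have real coordinates $z'<y<y'<z$. The cross ratio to be bounded is
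$$\frac{D_n(y,z)}{D_n(y',z)}\cdot\frac{D_n(y',z')}{D_n(y,z')}.$$
Choose $w_0<\dots<w_l<z$ in $Z\cap\mathbb R$ with $w_0\le y$, $y'\le w_l$ and $w_{i+1}-w_i<\frac b2(z-w_l)$. By (5) and the left inequality in Lemma 7(a), for large $n$ we have
$$D_n(w_{i+1},z)\ge\tfrac12D_n(w_i,z).$$
Since $D_n(\cdot,z)$ decreases on $(-\infty,z)$, the first factor lies in $[1,2^l]$ for large $n$.

The reflection (3) preserves both $h_n\to\mathrm{id}$ and (5), with $-Z$ in place of $Z$. So the same argument bounds the second factor. ∎

The use of finite rank in Step 3 is in the spirit of Labourie's rank condition for cross ratios and its tropical form in [Re].

*Proof of Theorem 3(a).* Normalize Haar measure so that $\Gamma\backslash G$ has volume $|X|$.

For a compact set $\Omega\subset G$ and any $g_0\in G$, the map $\Omega\to\Gamma\backslash G$, $g\mapsto\Gamma g_0g$, has at most $C_\Omega/\min\{1,\operatorname{sys}X\}$ points in each fibre, with $C_\Omega$ independent of $X$ and $g_0$. To see this, let $\mu$ be a Margulis constant and cover the projection of $\Omega$ to $\mathbb H^2$ by finitely many sets of diameter less than $\mu$. The elements of $\Gamma$ moving a given point by less than $\mu$ lie in a cyclic group, so there are at most $1+2\mu/\operatorname{sys}X$ of them.

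Theorem 1 and $\Delta_k=\Delta_{d-k}$ now give, for $j\in\{k,d-k\}$,
$$\int_\Omega\log_2\cosh\big(s_j(g_0g)/2\big)\,dg\le C_\Omega\frac{|X|\,(\Delta_k-1)}{\min\{1,\operatorname{sys}X\}}.\tag{6}$$

We claim that there are $\varepsilon_d,C_d>0$ such that (1) implies
$$B(g(1),g(2),g(\infty),g(0))\le2^{C_d}\quad\text{for all }g\in G.\tag{7}$$
Otherwise, for some $k$ there are $X_n,\rho_n,g_n$ for which the fraction in (6) tends to $0$ and the cross ratio in (7) tends to infinity. Put $\xi_n=\xi_{\rho_n}\circ g_n$. By (6), a subsequence of $(\xi_n)$ satisfies the hypothesis of Proposition 8. This is a contradiction, so the claim holds.

Assume (1), and let $\gamma\ne1$. Use a chart in which $\gamma y=e^{\ell}y$, with $\ell=\ell_X(\gamma)$. For $0<y<y'$ put $F(y,y')=\log B(y,y',\infty,0)$. This is a nonnegative additive function of the interval $[y,y']$. By (7), $F(y,2y)\le C_d\log2$. Hence
$$F(1,e^{n\ell})\le C_d(n\ell+\log2).$$

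On the other hand, $\zeta(\infty)$ and $\zeta(0)$ are eigenvectors of $\Lambda^k\rho(\gamma)$, with eigenvalues $\mu_1\cdots\mu_k$ and $\mu_{d-k+1}\cdots\mu_d$. Equivariance therefore gives
$$F(1,e^{n\ell})=n\log\Big|\frac{\mu_1\cdots\mu_k}{\mu_{d-k+1}\cdots\mu_d}\Big|\ge n\log\Big|\frac{\mu_1}{\mu_d}\Big|.$$
Letting $n\to\infty$, we obtain
$$\log|\mu_1/\mu_d|(\rho(\gamma))\le C_d\,\ell_X(\gamma)\qquad\text{for all }\gamma.\tag{8}$$
By (F3) and the continuity of $\Delta_k$, the set defined by (1) is compact.

Finally, $\lambda_1-\lambda_d$ is the $m$-integral of a continuous function, the logarithmic expansion of $\operatorname{Hom}(Q_1,Q_d)$ in time one. The average of this function on the closed orbit of $\gamma$ is $\log|\mu_1/\mu_d|/\ell_X(\gamma)$. Since $m$ is a weak limit of averages of closed orbit measures [Bo], (8) gives $\lambda_1-\lambda_d\le C_d$. ∎

## 5. Stability with the optimal exponent

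**Lemma 9.** *Let $\rho_t$ be an analytic path of representations with $\rho_0=\tau\circ\iota$, and let $n\ge1$. Suppose that $\ell_k^{\rho_t}(\gamma)=\ell_X(\gamma)+O(t^n)$ for every $\gamma\neq 1$. Then $\operatorname{dist}(\rho_t,\rho_X)^q=O(t^{2n})$.*

*Proof.* Put $R=\mathbb R[t]/(t^n)$ and $\mathfrak n=tR\otimes\mathfrak{sl}_d$. Consider the real algebraic group
$$\mathbf G=\{(a,A)\in\mathrm{SL}_2(\mathbb R)\times\mathrm{SL}_d(R):A\equiv\tau(a)\bmod t\}=\mathrm{SL}_2(\mathbb R)\ltimes\exp\mathfrak n.$$
Let $H\subset\mathbf G$ be the Zariski closure of the set of elements $(\iota(\gamma),\rho_t(\gamma)\bmod t^n)$.

**The structure of $H$.** The Lie algebra of $H$ surjects onto $\mathfrak{sl}_2$, so it contains a Levi subalgebra of $\operatorname{Lie}\mathbf G$. By the Levi–Malcev theorem, after conjugating $\rho_t$ by $\exp Y(t)$ for a polynomial $Y$ with $Y(0)=0$, we may assume that $H$ contains all the elements $(a,\tau(a))$.

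Algebraic subgroups of a unipotent group are connected. Hence $H=\mathrm{SL}_2(\mathbb R)\ltimes\exp\mathfrak u$ for an $\mathrm{SL}_2$-invariant subalgebra $\mathfrak u\subset\mathfrak n$. The $V_e$ are absolutely irreducible and pairwise non-isomorphic, so
$$\mathfrak u=\bigoplus_e R_e\otimes V_e$$
for some real subspaces $R_e\subset tR$.

**An identity on $H$.** Let $(a,A)\in\mathbf G$ with $a$ hyperbolic, and let $z$ be either eigenvalue of $a$. The simple eigenvalues $z^{d+1-2i}$ of $\tau(a)$ lift uniquely to roots $\Lambda_i\in R$ of the characteristic polynomial of $A$. We claim that on $H$,
$$\Lambda_k=z^2\Lambda_{k+1}.\tag{9}$$
For the element coming from $\gamma\ne1$, this holds for both choices of $z$: apply the hypothesis to $\gamma$ if $|z|>1$, and to $\gamma^{-1}$ if $|z|<1$.

Solve for the $\Lambda_i$ order by order in $t$. Each coefficient of $\Lambda_k-z^2\Lambda_{k+1}$ is then a polynomial in $z$ and the real coordinates of $A$, divided by a product of factors $z$ and $z^{2j}-1$. Using $z^2=(\operatorname{tr}a)z-1$, write the numerator as $P_0+zP_1$, with $P_0,P_1$ polynomial on $\mathbf G$. Since both values of $z$ are allowed, $P_0$ and $P_1$ vanish on the image of $\Gamma\setminus\{1\}$. This image is Zariski dense in the connected group $H$, which proves (9).

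**Consequences.** Let $p\in R_e$. Apply (9) to $(a,\tau(a)\exp(p\kappa_e))$ with $a=\operatorname{diag}(2,\frac12)$ and $z=2$. We get $\exp(p\,\alpha_k(\kappa_e))=1$, and so $p\,\alpha_k(\kappa_e)=0$.

If $(d,k)$ is nondegenerate, it follows that $\mathfrak u=0$. Then $\rho_t\equiv\rho_0\bmod t^n$, as required.

In general we still get $R_1=0$, because $\kappa_1$ is a multiple of $\operatorname{diag}(d-1,d-3,\dots,1-d)$. The $V_e$ are mutually orthogonal and nondegenerate for the trace form. Since $\operatorname{tr}([A,B]C)=\operatorname{tr}(A[B,C])$ and $[V_e,V_1]=V_e$, the submodule $[V_e,V_e]$ is not orthogonal to $V_1$. So it contains $V_1$.

As $\mathfrak u$ is a subalgebra, $p\in R_e$ now implies $p^2\in R_1=0$. Thus $t^{\lceil n/2\rceil}$ divides $p$. Therefore $\rho_t\equiv\rho_0\bmod t^{\lceil n/2\rceil}$, which gives the assertion with $q=4$. ∎

*Proof of Theorem 2.* **Near $\rho_X$.** Take analytic coordinates $w$ centred at $\rho_X$. Suppose that no inequality $\Delta_k-1\ge c|w|^q$ with $c>0$ holds near $0$. Then $(0,0)$ is in the closure of the semianalytic set
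$$\{(w,\epsilon):\ \epsilon>0,\ \Delta_k(w)-1<\epsilon|w|^q\}.$$
The curve selection lemma gives an analytic arc $(w(t),\epsilon(t))$ that starts at $(0,0)$ and lies in this set for small $t>0$. In particular $w(t)\neq0$ for small $t>0$. Let $\rho_t$ be the corresponding analytic path of representations.

By Theorem 1 and Lemma 6, the shear of $\rho_t$ is nonzero for small $t>0$. So in $C^0(T^1X)$ it has an expansion $t^n\sigma+O(t^{n+1})$, with $n\geq1$ and $\sigma\ne0$. Theorem 1 gives
$$\Delta_k(\rho_t)-1\sim\frac{t^{2n}}{8\log2}\int\sigma^2\,dm.$$
Lemmas 5 and 9 give $|w(t)|^q=O(t^{2n})$. This contradicts $\epsilon(t)\to0$.

**Away from $\rho_X$.** By Theorem 3(a), the set $\{\Delta_k\le1+\epsilon\}$ is compact for some $\epsilon>0$. The function $\Delta_k$ is continuous, and it exceeds $1$ off $\rho_X$ by Lemma 6. So $\Delta_k-1$ has a positive lower bound outside any neighbourhood of $\rho_X$. This proves the inequality.

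**Optimality.** The function $\Delta_k-1$ is smooth with minimum $0$ at $\rho_X$, so it is $O(\operatorname{dist}^2)$. This settles the case $q=2$.

Now suppose $\alpha_k(\kappa_e)=0$. The first superdiagonal part of $V_e$ is spanned by $[\kappa_e,E]$. Hence every matrix in $V_e$ has zero $(k,k+1)$ entry.

The Euler characteristic shows that $H^1(\Gamma,V_e)\ne0$. Take an analytic path
$$\rho_t(\gamma)=(I+t\,c(\gamma)+O(t^2))\rho_0(\gamma),$$
where $c$ is a $V_e$-valued cocycle with nonzero class. Then $\operatorname{dist}(\rho_t,\rho_X)$ is comparable to $|t|$.

For $\gamma\neq1$, write $c(\gamma)=c_0+(1-\operatorname{Ad}\rho_0(\gamma))w$, with $w,c_0\in V_e$ and $c_0$ commuting with $\rho_0(\gamma)$. Then $e^{-tw}\rho_t(\gamma)e^{tw}$ has the same eigenlines as $\rho_0(\gamma)$ to first order. So at every fixed point $y$ of a nontrivial element of $\Gamma$,
$$\xi_t(y)=e^{tw(y)}\xi_0(y)+O(t^2)\quad\text{for some }w(y)\in V_e.$$

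Let $x$ be such a fixed point, and use a chart at $x$. After applying $e^{-tw(x)}$ to the whole curve, we may assume $w(x)=0$. For any other fixed point $y$,
$$\xi_t(y)=e^{yE}e^{tw'}F_-+O(t^2),\qquad w'=\operatorname{Ad}(e^{-yE})w(y)\in V_e.$$
So the first variation of $h_k^x(y)$ is $w'_{k,k+1}=0$.

Thus the ratios of differences of $h_k^x$ have zero first variation on a dense set of quadruples. By (F2) this first variation is continuous, so it vanishes on all quadruples of distinct points. It follows that $\|s_k\|_\infty=O(t^2)$, and Theorem 1 gives $\Delta_k(\rho_t)-1=O(t^4)$. ∎

## 6. Realizing spectra

We bend $\rho_X$ along a simple closed geodesic. Total positivity is used to study such deformations in [BHM]. Here we need an estimate whose error is independent of the bending parameter and proportional to the length of the curve.

Realize $\tau$ on $\operatorname{Sym}^{d-1}\mathbb R^2$, in the monomial basis rescaled so that $\tau(\mathrm{SO}_2)$ is orthogonal. If $M\in\mathrm{SL}_2(\mathbb R)$ has positive entries, its lower–diagonal–upper factorization shows that:

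* all minors of $\tau(M)$ are nonnegative;
* the leading principal $k\times k$ minor of $\tau(M)$ is $(M_{11})^{k(d-k)}$.

Let $c$ be a simple closed geodesic of length $\ell$. Let $v=\operatorname{diag}(v_1,\dots,v_d)$, with $v_1\ge\dots\ge v_d$ and $v_i=-v_{d+1-i}$.

For a co-oriented lift $L$ of $c$, choose $f\in\mathrm{SL}_2(\mathbb R)$ taking the imaginary axis, co-oriented to the right, to $L$. Put $W_L=\tau(f)e^v\tau(f)^{-1}$. This does not depend on $f$. Reversing the co-orientation inverts $W_L$, because $v_i=-v_{d+1-i}$.

For points $p,p'$ off the lifts, put $W(p,p')=W_{L_1}\cdots W_{L_n}$, where $L_1,\dots,L_n$ are the lifts crossed in order from $p$ to $p'$, co-oriented towards $p'$. The lifts are dual to a tree, so $W(p,p')W(p',p'')=W(p,p'')$. Also $W$ is $\rho_X$-equivariant. Hence, for a base point $o$ off the lifts,
$$\rho_v(\gamma)=W(o,\gamma o)\rho_X(\gamma)$$
is a representation. It depends continuously on $v$ and equals $\rho_X$ at $v=0$, so it is Hitchin.

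**Proposition 10.** *Put $\nu=2\ell/(\pi|X|)$. For all $v$ as above, the exponents of $\rho_v$ satisfy*
$$-k(d-k)\,\nu\ \le\ \sum_{i\le k}\lambda_i-\frac{k(d-k)}2-\nu\sum_{i\le k}v_i\ \le\ 0.$$
*Consequently,*
$$\big|\Delta_k(\rho_v)-1-\nu(v_k-v_{k+1})\big|\le d^2\nu/2.\tag{10}$$

*Proof.* Put
$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad r_\theta=\begin{pmatrix}\cos\frac\theta2&-\sin\frac\theta2\\ \sin\frac\theta2&\cos\frac\theta2\end{pmatrix}.$$
Follow an $m$-generic geodesic. It crosses lifts $L_0,L_1,\dots$ at times $0=T_0<T_1<\cdots$. Co-orient these in the direction of travel. The tangent vector at time $T_j$ is $f_jr_{\theta_j}$, where $f_j$ is a frame for $L_j$ as above and $\theta_j\in(0,\pi)$ is the crossing angle.

The flux of $m$ through $c$ is $|\sin\theta|\,ds\,d\theta/(2\pi|X|)$, with $\theta\in(0,2\pi)$. Its total mass is $\nu$. By the ergodic theorem,
$$\frac n{T_n}\to\nu,\qquad \frac1n\sum_{j\le n}\log\cos^2\frac{\theta_j}2\to\frac12\int_0^\pi\log\Big(\cos^2\frac\theta2\Big)\sin\theta\,d\theta=-1.\tag{11}$$

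Put $l_j=T_j-T_{j-1}$. Choosing the signs of the $f_j$ suitably, we have
$$M_j:=f_{j-1}^{-1}f_j=r_{\theta_{j-1}}a_{l_j}r_{\theta_j}^{-1}.$$
Multiplying out gives
$$(M_j)_{11}=e^{l_j/2}\cos\tfrac{\theta_{j-1}}2\cos\tfrac{\theta_j}2+e^{-l_j/2}\sin\tfrac{\theta_{j-1}}2\sin\tfrac{\theta_j}2\ \ge\ e^{l_j/2}\cos\tfrac{\theta_{j-1}}2\cos\tfrac{\theta_j}2.\tag{12}$$
The half-plane ahead of $L_j$ lies in the half-plane ahead of $L_{j-1}$, and the two lifts share no endpoint. So $M_j$ maps $[0,\infty]$ into $(0,\infty)$. Its entries therefore have one sign, and by (12) they are positive.

For a point $p=g\cdot i$ off the lifts, define $\|w\|_p=|\tau(g)^{-1}W(o,p)^{-1}w|$. These norms are $\rho_v$-equivariant. For fixed $v$ they are within a bounded factor of a continuous equivariant family, so they compute the Lyapunov exponents.

In the corresponding orthonormal frames, parallel transport from just after time $T_0$ to just after time $T_n$ is $P_n^{-1}$, where
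$$P_n=\tau(M_1)e^v\,\tau(M_2)e^v\cdots\tau(M_n)e^v.$$
Since the spectrum is symmetric,
$$\sum_{i\le k}\lambda_i=\lim_{n\to\infty} \frac1{T_n}\log\|\Lambda^kP_n\|.$$

Submultiplicativity gives
$$\log\|\Lambda^kP_n\|\le\frac{k(d-k)}2T_n+n\sum_{i\le k}v_i.$$
All factors of $\Lambda^kP_n$ have nonnegative entries. So its top left entry is at least the product of their top left entries, and
$$\log\|\Lambda^kP_n\|\ge k(d-k)\sum_{j=1}^n\log(M_j)_{11}+n\sum_{i\le k}v_i.$$
Divide by $T_n$ and use (11) and (12). This proves the first assertion.

Finally, $\Delta_k=2S_k-S_{k-1}-S_{k+1}$, where $S_k=\sum_{i\le k}\lambda_i$ and $S_0=S_d=0$. The error in each $S_j$ lies in $[-d^2\nu/4,0]$, which gives (10). ∎

*Proof of Theorem 3(b).* Take $c$ to be a shortest closed geodesic, which is simple. Put
$$\delta=\frac{d^2\nu}2=\frac{d^2\operatorname{sys}X}{\pi|X|}.$$
Let $\mathcal C$ be the cube of vectors $w\in\mathbb R^{d-1}$ with $w_k=w_{d-k}$ and $|w_k-(t_k-1)|\le\delta$ for all $k$. By hypothesis, the coordinates of every $w\in\mathcal C$ are nonnegative. So there is a unique bending parameter $v=v(w)$ as above with $\nu(v_k-v_{k+1})=w_k$.

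Define
$$\Phi(w)_k=w_k+t_k-\Delta_k(\rho_{v(w)}).$$
This map is continuous. By (10) and $\Delta_k=\Delta_{d-k}$, it maps $\mathcal C$ to itself. Brouwer's theorem gives a fixed point $w$, and then $\Delta_k(\rho_{v(w)})=t_k$ for all $k$. ∎
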